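\documentclass[a4paper, 10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{enumerate}
\usepackage[hmargin=2.5cm, vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\title[Free fusion semirings by counting]{On the realization of free fusion semirings by partition quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum groups, noncrossing partitions, fusion rules}
\subjclass[2020]{20G42, 05A18}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Mor}{Hom}
\DeclareMathOperator{\Span}{Span}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Gr}{\mathcal{G}}
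\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\co}{\overline}
\newcommand{\ew}{\varepsilon}

\begin{document}

\begin{abstract}
We give a short proof of A. Freslon's theorem that the fusion semiring of any free compact quantum group is that of a noncrossing partition quantum group. The representation theory of projective partitions, on which the original proof rests, is replaced by one bijection. The only inputs are the basic theory of compact quantum groups and the definition of partition quantum groups. We also recover the classification of admissible fusion sets and the free product decomposition of the associated quantum groups.
\end{abstract}

\maketitle

\section{Introduction}

For several compact quantum groups, irreducible representations are indexed by words, and tensor products are computed by concatenating, fusing and cancelling letters. This was found by T. Banica for $U_{N}^{+}$ in \cite{banica1997} and by T. Banica and R. Vergnioux for quantum reflection groups in \cite{banicavergnioux}, which led to the notion of a \emph{free fusion semiring}. More examples were given by S. Raum \cite{raum} and F. Lemeux \cite{lemeux}. In \cite{freslon}, A. Freslon extended the easy quantum groups of T. Banica and R. Speicher \cite{banicaspeicher} to arbitrary sets of colours and proved that the resulting class is universal for such fusion rules: \emph{if the fusion semiring of a compact quantum group is free, then it is the fusion semiring of a partition quantum group} \cite[Thm 5.2.12]{freslon}. He then classified the alphabets which can occur and decomposed the corresponding quantum groups as free products.

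The proof in \cite{freslon} attaches a category of partitions to the alphabet $S$ and identifies $S$ with the set of equivalence classes of one-block projective partitions. It concludes with the many-colour version of a freeness criterion from \cite[Thm 4.18]{freslonfusion}. That criterion depends in turn on the work of A. Freslon and M. Weber \cite{freslonweber}, in which irreducible representations are built from projective partitions, sorted up to equivalence and tensored by means of mixing partitions.

The purpose of this note is to prove the theorem, in the same generality, without any of this theory. The argument has three steps:
\begin{enumerate}
\item Products of three letters show that $S$ consists of a groupoid and of letters which never fuse.
\item The noncrossing partitions whose blocks multiply to a unit of the groupoid, or pair two conjugate letters, form a category.
\item Multiplying a word by a generator of the fusion ring gives four terms. They match the four roles a point can have in its block: first, intermediate, last or only point.
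\end{enumerate}
By the last step, the abstract fusion ring maps isometrically into the representation ring of the partition quantum group. This forces words to go to irreducible representations and proves Theorem \ref{thm:main}.

The ingredients have a history. Identifying fusion rules by comparing multiplicities of the trivial representation is the method of \cite{banica1997}. Our closest model is its use in \cite[Sec 7]{banicavergnioux} when $S$ is a cyclic group and in \cite{lemeux} when $S$ is any group. The identities satisfied by three letters are in \cite{raum} and \cite{freslon}. The category of partitions is that of \cite{freslon}, where groupoids also appear, but only after the realization theorem and through several successive decompositions of $S$. The encoding of noncrossing partitions in step $(3)$ is classical and underlies the Fock space models of free probability (see \cite{nicaspeicher}). Our contribution is to obtain the groupoid directly at the start, and to show that a single count then handles all alphabets at once.

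The text is arranged as follows. Section \ref{sec:preliminaries} recalls the definition of partition quantum groups and proves the standard formula for the dimension of their intertwiner spaces. In Section \ref{sec:fusion}, the three steps occupy Subsections \ref{subsec:groupoid}, \ref{subsec:category} and \ref{subsec:counting}. The last two subsections, which the main proof does not use, recover the classification (Theorem \ref{thm:classification}) and the free product decomposition (Theorem \ref{thm:freeproduct}). We also show there that an admissible fusion set is determined by its semiring, which answers for such sets a question raised in \cite[Sec 5.1]{freslon}.

\section{Preliminaries on partitions}\label{sec:preliminaries}

Our terminology is that of \cite{freslon}. For compact quantum groups we follow \cite{neshveyevtuset}, and $C(\G)$ always denotes the universal C*-algebra of $\G$.

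\subsection{Categories of coloured partitions}

Let $S$ be a set, of any cardinality, with an involution $x\mapsto\co{x}$. We write $F(S)$ for the set of words on $S$ and $\ew$ for the empty word, and we set $\co{x_{1}\dots x_{n}} = \co{x}_{n}\dots\co{x}_{1}$. A \emph{coloured partition} from a word $v$ to a word $w$ is a partition into \emph{blocks} of two rows of points, the upper one spelling $v$ and the lower one spelling $w$. A \emph{category of partitions} $\CC$ consists of sets $\CC(v, w)$ of such partitions. It must contain the empty partition and the one-block partition from $x$ to $x$ for each $x\in S$, and be closed under the following operations:
\begin{itemize}
\item The horizontal concatenation $p\otimes q$.
\item The vertical concatenation $qp$ of $p\in\CC(v, w)$ and $q\in\CC(w, w')$, in which the two rows spelling $w$ are identified, blocks which meet are merged and the middle points are erased.
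\item The adjoint $p^{*}$, which exchanges the two rows.
\item The rotations, which move a leftmost or rightmost point to the same end of the other row and conjugate its colour.
\end{itemize}
We denote by $p^{\flat}$ the one-row partition obtained by rotating all the upper points of $p$ down on the left. It spells $\co{v}w$. The partition $p$ is \emph{noncrossing} if $p^{\flat}$ has no points $i<j<k<l$ with $i, k$ in one block and $j, l$ in another.

\subsection{Quantum groups and intertwiners}

Fix an integer $N\geqslant 1$. A partition $p$ with $k$ upper and $l$ lower points defines a linear map $T_{p} : (\C^{N})^{\otimes k}\to(\C^{N})^{\otimes l}$. Its matrix coefficients are indexed by the labellings of the points by $\{1, \dots, N\}$, and equal $1$ if the labelling is constant on each block and $0$ otherwise. We have $T_{p\otimes q} = T_{p}\otimes T_{q}$ and $T_{p^{*}} = T_{p}^{*}$, while $T_{q}T_{p}$ is a power of $N$ times $T_{qp}$ \cite[Prop 1.9]{banicaspeicher}.

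By the Tannaka-Krein duality of S.L. Woronowicz (\cite{woronowicz}, see also \cite[Sec 2.3]{neshveyevtuset}), a category of partitions $\CC$ therefore defines a compact quantum group $\G$ with unitary representations $(u^{x})_{x\in S}$ on $\C^{N}$. Writing $u^{\otimes x_{1}\dots x_{n}} = u^{x_{1}}\otimes\dots\otimes u^{x_{n}}$, every irreducible representation of $\G$ is contained in some $u^{\otimes w}$ and
\begin{equation*}
\Mor(u^{\otimes v}, u^{\otimes w}) = \Span\{T_{p} : p\in\CC(v, w)\}.
\end{equation*}
This is by definition the \emph{partition quantum group} of $\CC$ and $N$. The algebra $C(\G)$ is universal for the relations saying that the $u^{x}$ are unitary and that the $T_{p}$ are intertwiners. For instance, the category of all noncrossing partitions on one colour gives the quantum permutation group $S_{N}^{+}$. Its defining matrix is \emph{magic}: the entries are projections which add up to $1$ on each row and column.

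The next fact is classical, see \cite{banica1999}, \cite[Thm 5.5]{banicavergnioux} or \cite{jung}. For completeness we include a proof, which is a variant of T. Banica's dimension argument.

\begin{lem}\label{lem:dimension}
If $\CC$ is noncrossing and $N\geqslant 4$, then $\dim\Mor(u^{\otimes v}, u^{\otimes w}) = \vert\CC(v, w)\vert$.
\end{lem}

\begin{proof}
Colours and rotations do not affect the coefficients of $T_{p}$. It is thus enough to show that the vectors $T_{p}$, for $p$ a noncrossing partition of one row of $n$ points, are linearly independent. Their number is the Catalan number $c_{n} = \int t^{2n}d\sigma(t)$, where $\sigma$ is the semicircle law on $[-2, 2]$. Their span has dimension $m_{n} = h(\chi^{n})\leqslant c_{n}$, where $h$ is the Haar state of $S_{N}^{+}$ and $\chi = \sum_{i}u_{ii}\geqslant 0$.

The orthonormal polynomials of $\sigma$ are the monic polynomials $U_{n}$ given by $U_{n}(2\cos\theta) = \sin((n+1)\theta)/\sin\theta$. Write $U_{n}(t)^{2} = Q_{n}(t^{2})$, so that $Q_{n}$ is monic of degree $n$, nonnegative on $[0, \infty)$ and positive on $[4, \infty)$. Then $Q_{n}(\chi)$ is positive, and it is nonzero since the counit sends it to $Q_{n}(N)$. The $*$-algebra generated by the $u_{ij}$ embeds into the reduced C*-algebra, on which $h$ is faithful, so $h(Q_{n}(\chi))>0$. Assuming by induction that $m_{k} = c_{k}$ for $k<n$, we get
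\begin{equation*}
0 < h(Q_{n}(\chi)) = \int U_{n}^{2}\,d\sigma + m_{n} - c_{n} = 1 + m_{n} - c_{n}.
\end{equation*}
As $m_{n}\leqslant c_{n}$ are integers, they are equal.
\end{proof}

\section{Free fusion semirings}\label{sec:fusion}

For a compact quantum group $\G$, let $R(\G) = \Z[\Irr(\G)]$ be its representation ring and $R^{+}(\G) = \N[\Irr(\G)]$ its \emph{fusion semiring}. We give $R(\G)$ the scalar product for which $\Irr(\G)$ is orthonormal, so that $\langle[u], [u']\rangle = \dim\Mor(u, u')$.

\subsection{Fusion sets and groupoids}\label{subsec:groupoid}

A \emph{fusion set} is a set $S$ with an involution $x\mapsto\co{x}$ and a map $\ast : S\times S\to S\cup\{0\}$, subject to no axiom. Let $R(S) = \Z[F(S)]$ and $R^{+}(S) = \N[F(S)]$, with the scalar product for which words are orthonormal. The value $0$ (written $\emptyset$ in \cite{freslon}) is identified with the zero of $R(S)$, and all operations are extended by linearity. For two words $a$ and $b$, let $a\ast b$ be obtained from $ab$ by fusing the last letter of $a$ with the first letter of $b$, with $a\ast b = 0$ if $a$ or $b$ is empty. The product of $R(S)$ is
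\begin{equation*}
v\otimes w = \sum_{v = ac,\ w = \co{c}b}(ab + a\ast b).
\end{equation*}
Equivalently, $\ew$ is a unit for $\otimes$ and, for words $a, b$ and letters $x, y$,
\begin{equation}\label{eq:recursion}
ax\otimes yb = axyb + a(x\ast y)b + \delta_{\co{x}, y}\,a\otimes b.
\end{equation}
Observe that $\ew$ occurs in $v\otimes w$ if and only if $w = \co{v}$.

\begin{de}
A compact quantum group $\G$ is \emph{free} if $R^{+}(\G)\simeq R^{+}(S)$ for some fusion set $S$. Such a fusion set is called \emph{admissible}.
\end{de}

\begin{de}
A fusion set $S$ is \emph{of groupoid type} if $S = \Gr\sqcup X$, where
\begin{itemize}
\item $\Gr$ is the set of arrows of a groupoid, in which $\co{x}$ is the inverse of $x$, and $x\ast y$ is the composition if it exists and $0$ otherwise.
\item $x\ast y = y\ast x = 0$ for all $x\in X$ and $y\in S$.
\end{itemize}
We then denote by $E\subset\Gr$ the set of units, and by $r(x) = x\ast\co{x}$ and $s(x) = \co{x}\ast x$ the range and source of $x\in\Gr$.
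\end{de}

\begin{prop}\label{prop:groupoid}
An admissible fusion set is of groupoid type.
\end{prop}

\begin{proof}
For three letters, \eqref{eq:recursion} gives
\begin{equation}\label{eq:associator}
(x\otimes y)\otimes z - x\otimes(y\otimes z) = (x\ast y)\ast z - x\ast(y\ast z) + (\delta_{x\ast y, \co{z}} - \delta_{y\ast z, \co{x}})\,\ew.
\end{equation}
The left-hand side vanishes, so $\ast$ is associative and $x\ast y = \co{z}$ is equivalent to $y\ast z = \co{x}$.

An isomorphism $R^{+}(S)\simeq R^{+}(\G)$ matches words with irreducible representations, these being the additively indecomposable elements, and matches $\ew$ with the trivial representation. Since $\ew$ occurs in $w\otimes\co{w}$, conjugation of words corresponds to taking contragredients. Hence $\co{x\otimes y} = \co{y}\otimes\co{x}$, and the terms of length one give $\co{x\ast y} = \co{y}\ast\co{x}$.

If $x\ast y = z\neq 0$, the equivalence above yields first $y\ast\co{z} = \co{x}$ and then $\co{z}\ast x = \co{y}$. Conjugating these two equalities, we obtain
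\begin{equation}\label{eq:cancellation}
x\ast y\neq 0 \quad\Longrightarrow\quad x\ast y\ast\co{y} = x \ \text{ and }\ \co{x}\ast x\ast y = y.
\end{equation}
Set $\Gr = \{x\in S : x\ast\co{x}\neq 0\}$ and $X = S\setminus\Gr$. For $x\in\Gr$, put $r(x) = x\ast\co{x}$ and $s(x) = \co{x}\ast x$. Taking $y = \co{x}$ in \eqref{eq:cancellation} gives $r(x)\ast x = x = x\ast s(x)$, and in particular $\co{x}\in\Gr$. It now follows from \eqref{eq:cancellation} that both factors of a nonzero product $x\ast y$ are in $\Gr$. So is the product, because $(x\ast y)\ast\co{y}\neq 0$. In that case we also have
\begin{equation*}
s(x) = \co{x}\ast x\ast y\ast\co{y} = r(y), \qquad r(x\ast y) = x\ast y\ast\co{y}\ast\co{x} = r(x),
\end{equation*}
and likewise $s(x\ast y) = s(y)$. Conversely, if $x, y\in\Gr$ and $s(x) = r(y)$, then $\co{x}\ast x\ast y = y$, so $x\ast y\neq 0$. Thus $\Gr$ is a groupoid with units $r(x)$, range $r$ and source $s$, and the letters of $X$ never fuse.
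\end{proof}

\subsection{Partitions and neutral words}\label{subsec:category}

In this subsection and the next, $S = \Gr\sqcup X$ is a fusion set of groupoid type.

\begin{de}
A nonempty word $y_{1}\dots y_{k}$ is \emph{neutral} if $y_{1}\ast\dots\ast y_{k}\in E$, or if it is of the form $x\co{x}$ with $x\in X$. We denote by $\CC_{S}$ the set of noncrossing $S$-coloured partitions $p$ such that each block of $p^{\flat}$, read from left to right, spells a neutral word.
\end{de}

Neutral words are stable under conjugation and cyclic permutation. A single letter is neutral if and only if it is in $E$, and for $k\geqslant 2$,
\begin{equation}\label{eq:neutral}
y_{1}\dots y_{k}\text{ is neutral}\quad\Longleftrightarrow\quad y_{1}\ast\dots\ast y_{k-1} = \co{y}_{k}.
\end{equation}

\begin{lem}\label{lem:category}
The set $\CC_{S}$ is a category of partitions.
\end{lem}

\begin{proof}
It contains the identities because $\co{x}x$ is always neutral. A rotation of $p$ either fixes $p^{\flat}$ or shifts it cyclically. Taking the adjoint reverses $p^{\flat}$ and conjugates its colours. The partition $(p\otimes q)^{\flat}$ is obtained by inserting $p^{\flat}$ as an interval into $q^{\flat}$. These three operations therefore preserve $\CC_{S}$.

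Let $p\in\CC_{S}(v, w)$ and $q\in\CC_{S}(w, w')$. The row $p^{\flat}\otimes q^{\flat}$ spells $\co{v}w\co{w}w'$, and $(qp)^{\flat}$ is obtained from it by repeating the following step: take two adjacent points coloured $x$ and $\co{x}$, merge their blocks and erase the two points. We check that this step preserves $\CC_{S}$. After a cyclic shift, the point coloured $\co{x}$ is the first of the row and the point coloured $x$ is the last. Let $B$ and $B'$ be their blocks. As the partition is noncrossing, no point of $B\cup B'$ lies between two points of another block, so merging creates no crossing. For the same reason, either $B = B'$ or $B$ lies entirely to the left of $B'$.

If $x\in X$, then $B$ and $B'$ both spell $\co{x}x$, and what remains is either nothing or the neutral word $x\co{x}$. If $x\in\Gr$, then $B$ and $B'$ both have product $s(x)$. Hence $B\cup B'$ spells a word $\co{x}ax$ with product $s(x)$, and $a$ is either empty or has product $x\ast s(x)\ast\co{x} = r(x)\in E$.
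\end{proof}

We denote by $\G_{N}(S)$ the partition quantum group of $\CC_{S}$ and $N$.

\subsection{Counting and realization}\label{subsec:counting}

The representation $u^{x}$ has a nonzero fixed vector exactly when $x\in E$. This suggests defining, for a letter $x$ and a word $w$,
\begin{equation*}
\xi_{x} = \begin{cases} x+\ew & \text{if } x\in E,\\ x & \text{otherwise,}\end{cases}
\qquad \xi_{\ew} = \ew, \qquad \xi_{wx} = \xi_{w}\otimes\xi_{x}.
\end{equation*}
By \eqref{eq:recursion}, $\xi_{w}$ is equal to $w$ plus a sum of shorter words. Hence $(\xi_{w})_{w\in F(S)}$ is a $\Z$-basis of $R(S)$ and $\langle w, \xi_{w}\rangle = 1$.

\begin{lem}\label{lem:counting}
For any words $v$ and $w$, we have $\langle\xi_{v}, \xi_{w}\rangle = \vert\CC_{S}(v, w)\vert$.
\end{lem}

\begin{proof}
Let $c$ be a word and $x$ a letter. By \eqref{eq:recursion}, $c\otimes\xi_{x}$ has one term for each of the following \emph{moves} which is allowed on $c$:
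\begin{itemize}
\item \emph{Open}: append $x$. This is always allowed.
\item \emph{Extend}: replace the last letter $y$ by $y\ast x$. This is allowed if $y\ast x\neq 0$.
\item \emph{Close}: delete the last letter $y$. This is allowed if $y = \co{x}$.
\item \emph{Stay}: do nothing. This is allowed if $x\in E$.
\end{itemize}
Since $y\ast x = z$ is equivalent to $z\ast\co{x} = y$ for letters $y$ and $z$, the moves for $\co{x}$ are exactly the reverses of the moves for $x$. Right multiplications by $\xi_{x}$ and by $\xi_{\co{x}}$ are therefore adjoint, so $\langle\xi_{v}, \xi_{w}\rangle = \langle\ew, \xi_{w\co{v}}\rangle$. As $\vert\CC_{S}(v, w)\vert = \vert\CC_{S}(\ew, w\co{v})\vert$ by rotation, we may assume that $v = \ew$.

For $w = x_{1}\dots x_{n}$, the integer $\langle\ew, \xi_{w}\rangle$ counts the sequences of $n$ allowed moves leading from $\ew$ to $\ew$, the $i$-th move using the letter $x_{i}$. Let us first ignore the letters. We are then looking at sequences of $n$ types of moves which start and end at length zero, and never extend or close at length zero. Such a sequence builds a partition of $\{1, \dots, n\}$ with the help of a stack of unfinished blocks. The point $i$ starts a new block on top of the stack (open), joins the top block (extend), joins the top block and removes it from the stack (close), or forms a singleton (stay). A partition is noncrossing precisely when each point which is not the first of its block belongs to the most recently started unfinished block. We thus get a bijection onto the noncrossing partitions, whose inverse records the role of each point in its block.

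Now restore the letters. By induction, as long as the moves are allowed, the current word has one letter for each block of the stack, namely the product of the colours this block has received so far. Hence all the moves are allowed if and only if each singleton has its colour in $E$ and each other block $y_{1}\dots y_{k}$ satisfies $y_{1}\ast\dots\ast y_{k-1} = \co{y}_{k}$. By \eqref{eq:neutral}, this says that the partition is in $\CC_{S}(\ew, w)$.
\end{proof}

\begin{ex}
If $S = \{e\}$ is the trivial group, then $\xi_{ee} = ee + 3e + 2\ew$. Its squared norm is $1+9+4 = 14$, the number of noncrossing partitions of four points.
\end{ex}

The realization theorem follows by comparing Lemmas \ref{lem:dimension} and \ref{lem:counting}.

\begin{thm}[Freslon]\label{thm:main}
The fusion semiring of a free compact quantum group $\G$ is isomorphic to that of a noncrossing partition quantum group. More precisely, if $R^{+}(\G)\simeq R^{+}(S)$, then $R^{+}(\G)\simeq R^{+}(\G_{N}(S))$ for every $N\geqslant 4$.
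\end{thm}

\begin{proof}
By Proposition \ref{prop:groupoid} and Lemma \ref{lem:category}, the quantum group $\G_{N}(S)$ is defined. Consider the $\Z$-linear map
\begin{equation*}
\Phi : R(S)\longrightarrow R(\G_{N}(S)), \qquad \Phi(\xi_{w}) = [u^{\otimes w}].
\end{equation*}
The product of $R(S)$ is associative, so $\xi_{v}\otimes\xi_{w} = \xi_{vw}$ and $\Phi$ is a ring homomorphism. By Lemmas \ref{lem:dimension} and \ref{lem:counting}, it preserves scalar products. The elements $\Phi(w)$ are thus orthonormal and have integer coordinates, so $\Phi(w) = \pm\alpha_{w}$ for pairwise distinct $\alpha_{w}\in\Irr(\G_{N}(S))$. The sign is positive because
\begin{equation*}
\langle\Phi(w), [u^{\otimes w}]\rangle = \langle w, \xi_{w}\rangle = 1.
\end{equation*}
Every irreducible representation occurs in some $[u^{\otimes w}] = \Phi(\xi_{w})$, hence is one of the $\alpha_{v}$. So $\Phi$ maps $F(S)$ bijectively onto $\Irr(\G_{N}(S))$ and restricts to an isomorphism $R^{+}(S)\simeq R^{+}(\G_{N}(S))$.
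\end{proof}

\subsection{Classification of admissible fusion sets}

Fusion sets of groupoid type are easily listed. The set $X$ is described by its number $n_{O}$ of self-conjugate letters and its number $n_{U}$ of pairs $\{x, \co{x}\}$ with $x\neq\co{x}$. In a connected component of $\Gr$, fix a unit $e$ and let $\Lambda$ be the group of arrows from $e$ to $e$. For each unit $f$ of the component, choose an arrow $t_{f}$ with range $e$ and source $f$, taking $t_{e} = e$. Each arrow of the component is then uniquely of the form $\co{t}_{f}\ast\lambda\ast t_{g}$ with $\lambda\in\Lambda$, and
\begin{equation}\label{eq:connected}
(\co{t}_{f}\ast\lambda\ast t_{g})\ast(\co{t}_{f'}\ast\mu\ast t_{g'}) = \delta_{g, f'}\ \co{t}_{f}\ast(\lambda\ast\mu)\ast t_{g'}.
\end{equation}
The component is therefore described by $\Lambda$ and by the number $n$ of its units other than $e$. Indexing the components by a set $K$, we see that $(n_{O}, n_{U}, (\Lambda_{k}, n_{k})_{k\in K})$, taken up to reindexing and group isomorphisms, is a complete invariant of $S$ and can take any value. This is the \emph{fusion triple} of \cite{freslon}, where we allow the numbers to be arbitrary cardinals.

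\begin{thm}\label{thm:classification}
A fusion set is admissible if and only if it is of groupoid type, so that admissible fusion sets are classified by fusion triples. Moreover, two admissible fusion sets with isomorphic semirings are isomorphic.
\end{thm}

\begin{proof}
One implication is Proposition \ref{prop:groupoid}. Let $S$ be of groupoid type. The proof of Theorem \ref{thm:main} gives $R^{+}(S)\simeq R^{+}(\G_{N}(S))$ as soon as $\xi_{v}\otimes\xi_{w} = \xi_{vw}$ for all $v$ and $w$. By induction on the length of $w$, it is enough to check that
\begin{equation*}
[v, w, z] = (v\otimes w)\otimes z - v\otimes(w\otimes z)
\end{equation*}
vanishes for all words $v, w$ and all letters $z$. This is clear if $v$ or $w$ is empty, and follows from \eqref{eq:associator} if both are letters. For letters $x, y$ and words $a, b$ with $b\neq\ew$, expanding with \eqref{eq:recursion} gives
\begin{equation*}
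[ax, y, z] = a\,[x, y, z] \quad\text{and}\quad [ax, yb, z] = \delta_{\co{x}, y}\,[a, b, z],
\end{equation*}
and the general case follows by induction.

For the last assertion, we recover $S$ from $R^{+}(S)$. The semiring determines the set of words, the empty word and the conjugation. It therefore determines the number $\nu(w)$ of terms of $w\otimes\co{w}$. By \eqref{eq:recursion}, $\nu(w) = 1+k+2l$ if $w$ has $k$ letters in $X$ and $l$ letters in $\Gr$. Hence $X$ is the set of words with $\nu = 2$, and $\Gr$ is the set of words with $\nu = 3$ which do not occur in a product of two elements of $X$. Finally, $x\ast y$ is the part of $x\otimes y$ supported on $S$.
\end{proof}

\subsection{Presentation and free products}

To identify $\G_{N}(S)$, we write down its defining relations.

\begin{lem}\label{lem:presentation}
Let $S$ be admissible. Then $C(\G_{N}(S))$ is the universal unital C*-algebra generated by elements $u^{x}_{ij}$, for $x\in S$ and $1\leqslant i, j\leqslant N$, such that
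\begin{enumerate}[(a)]
\item $(u^{x}_{ij})^{*} = u^{\co{x}}_{ij}$ for all $x\in S$.
\item $u^{x}$ is unitary if $x\in X$ and magic if $x\in E$.
\item $u^{x}_{ij}u^{y}_{ij} = u^{x\ast y}_{ij}$ if $x\ast y\neq 0$.
\end{enumerate}
\end{lem}

\begin{proof}
The category $\CC_{S}$ is generated by the one-block partitions from $x\co{x}$ to $\ew$ and from $xy$ to $x\ast y\neq 0$. Indeed, by \eqref{eq:neutral}, a neutral block $y_{1}\dots y_{k}$ in the upper row with $k\geqslant 2$ is obtained by fusing its first $k-1$ points and pairing the result with the last one. A singleton coloured by $e\in E$ is obtained by going from $e$ to $ee$ and then to $\ew$. A nonempty noncrossing partition of one row has a block which is an interval, so induction gives all of $\CC_{S}(w, \ew)$, and rotations give the rest.

For unitary matrices $u^{x}$, the first generators give intertwiners if and only if (a) holds, and the second ones do if and only if
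\begin{equation}\label{eq:rows}
u^{x}_{ij}u^{y}_{il} = \delta_{j, l}\,u^{x\ast y}_{ij} \quad\text{whenever } x\ast y\neq 0.
\end{equation}
These relations contain (c). They also make the entries of the unitary $u^{e}$ projections for $e\in E$, which gives (b). Conversely, assume (a), (b) and (c). If $x\ast y\neq 0$ and $e = s(x) = r(y)$, then for $j\neq l$ we have
\begin{equation*}
u^{x}_{ij}u^{y}_{il} = u^{x}_{ij}u^{e}_{ij}u^{e}_{il}u^{y}_{il} = 0,
\end{equation*}
and similarly $u^{x}_{ji}u^{y}_{li} = 0$. This proves \eqref{eq:rows} and its analogue for columns. Applying them to the pairs $(\co{x}, x)$ and $(x, \co{x})$ and summing over $i$ shows that $u^{x}$ is unitary for all $x\in\Gr$.
\end{proof}

The generators found in this proof are those of \cite[Lem 5.2.13]{freslon}, so $\G_{N}(S)$ is the quantum group associated to $S$ there. In four cases the presentation is a known one:
\begin{itemize}
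\item If $S = X = \{x\}$, it defines the quantum group $O_{N}^{+}$ of \cite{wang}.
\item If $S = X = \{x, \co{x}\}$ with $x\neq\co{x}$, it defines the quantum group $U_{N}^{+}$ of \cite{wang}.
\item If $S$ is a group $\Lambda$, it defines the free wreath product $\widehat{\Lambda}\wr_{\ast}S_{N}^{+}$ \cite[Ex 2.5]{bichon}.
\item If $S = \{t, \co{t}, r(t), s(t)\}$ with $r(t)\neq s(t)$, it says that the entries of $v = u^{t}$ are partial isometries and that $(v_{ij}v_{ij}^{*})$ and $(v_{ij}^{*}v_{ij})$ are magic. Equivalently, $v$ and $\co{v}$ are unitary and $ab^{*} = a^{*}b = 0$ for distinct entries $a, b$ in the same row or column. These relations define the free complexification $\widetilde{H}_{N}^{+}$ of the hyperoctahedral quantum group \cite{banica2008}.
\end{itemize}
Following \cite{freslon}, let $Z_{N}^{+}(\Lambda, n)$ be the free product of $\widehat{\Lambda}\wr_{\ast}S_{N}^{+}$ and $n$ copies of $\widetilde{H}_{N}^{+}$, amalgamated over $S_{N}^{+}$. The amalgamation identifies the magic matrix $(v_{ij}v_{ij}^{*})$ of each copy with $u^{e}$, where $e$ is the unit of $\Lambda$.

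\begin{thm}[Freslon]\label{thm:freeproduct}
Let $S$ be admissible with fusion triple $(n_{O}, n_{U}, (\Lambda_{k}, n_{k})_{k\in K})$ and let $N\geqslant 4$. Then $\G_{N}(S)$ is the free product of $n_{O}$ copies of $O_{N}^{+}$, of $n_{U}$ copies of $U_{N}^{+}$ and of the quantum groups $Z_{N}^{+}(\Lambda_{k}, n_{k})$ for $k\in K$.
\end{thm}

\begin{proof}
Each relation of Lemma \ref{lem:presentation} involves only one set $\{x, \co{x}\}\subset X$ or one component of $\Gr$. Hence $\G_{N}(S)$ is the free product of the quantum groups of these pieces, and it remains to treat a connected groupoid $S$. We use the notations of \eqref{eq:connected}.

The matrices $u^{\lambda}$ for $\lambda\in\Lambda$ and $v^{f} = u^{t_{f}}$ for $f\neq e$ satisfy the relations of $Z_{N}^{+}(\Lambda, n)$, which gives a $*$-homomorphism $C(Z_{N}^{+}(\Lambda, n))\to C(\G_{N}(S))$. In the other direction, set $v^{e} = u^{e}$ in $C(Z_{N}^{+}(\Lambda, n))$ and send
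\begin{equation*}
u^{\co{t}_{f}\ast\lambda\ast t_{g}}_{ij}\longmapsto(v^{f}_{ij})^{*}\,u^{\lambda}_{ij}\,v^{g}_{ij}.
\end{equation*}
The images satisfy (a). They satisfy (c) by \eqref{eq:connected}, because $v^{g}_{ij}(v^{g}_{ij})^{*} = u^{e}_{ij}$. They satisfy (b) because the matrix attached to a unit $f$ is $((v^{f}_{ij})^{*}v^{f}_{ij})$, which is magic. The two homomorphisms are mutually inverse on the generators, and they respect the coproducts since they match the representations $u^{\lambda}$ and $v^{f}$.
\end{proof}

\end{document}
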